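\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=25mm]{geometry}
\usepackage{microtype}
\usepackage[unicode,colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H^2}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Comm}{\operatorname{Comm}}
\newcommand{\Norm}{\operatorname{N}}
\newcommand{\ab}{\mathrm{ab}}

\title{An Auslander--Lyndon theorem for Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20H10; Secondary 20E05, 20F14, 22E40, 30F35}
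\keywords{Fuchsian groups, derived subgroups, Auslander--Lyndon theorem,
homology covers, commensurators}

\begin{document}
\begin{abstract}
We prove that two nonabelian torsion-free Fuchsian groups with commensurable
derived subgroups are equal. The groups need not be finitely generated or lie
in a common discrete group. Hence a Riemann surface of any topological type
with nonabelian fundamental group is determined by any finite cover of its
homology cover, and the Greenberg--Shalom question has a positive answer for
the derived subgroups of all such groups. We also prove a one-sided version,
and give sharp bounds on the failure of the Auslander--Lyndon theorem when
neither subgroup is normal.
\end{abstract}
\maketitle

\section{Introduction}

The theorem of Auslander and Lyndon~\cite{AL}, published in 1955, says that
$R'\le S'$ implies $R\le S$ when $R$ and $S$ are normal subgroups of a
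nonabelian free group. Tursunbaev recently showed that $S$ need not be
normal~\cite{T2}. He also showed that a noncyclic subgroup of a free group is
determined by its derived subgroup~\cite{T1}, which settles a problem of
Shpilrain. By an example of Dunwoody~\cite[p.~153]{Dun}, some hypothesis on $R$
is needed.

The same question has been studied in geometry. The \emph{homology cover}
$X^{\ab}$ of a Riemann surface $X$ is the cover corresponding to $\pi_1(X)'$.
In 1986, Maskit~\cite{Maskit} proved that a closed Riemann surface of genus at
least two is determined by the conformal structure of its homology cover.
Hidalgo~\cite{Hid} studied the extension to punctured surfaces. To our
knowledge, the case of infinite topological type has remained open. A positive
answer there contains the theorem of~\cite{T1} for countable free groups.

A stronger form of rigidity is predicted by a question of Greenberg~\cite{Gr74}
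and Shalom. For $\PSL_2(\R)$ it asks whether a nonelementary discrete subgroup
with dense commensurator must be an arithmetic lattice. The answer is positive
for finitely generated groups. Koberda and Mj~\cite{KM} treated the derived
subgroups of certain finite-index subgroups of $\PSL_2(\Z)$, and Fisher, Mj and
van Limbeek~\cite{FML} treated normal subgroups of lattices.

The arguments of~\cite{T1,T2} take place inside an ambient free group, and
those of~\cite{KM,FML} start from an ambient lattice. We prove a theorem that
needs neither. A \emph{Fuchsian group} is any discrete subgroup of
$\PSL_2(\R)$. Two subgroups are \emph{commensurable} if their intersection has
finite index in both. We write $H'=[H,H]$, and $\Norm(H)$ and $\Comm(H)$ for
the normalizer and the commensurator of $H$ in $\PSL_2(\R)$.

\begin{theorem}\label{thm:main}
Let $R$ and $S$ be torsion-free Fuchsian groups, with $R$ nonabelian and
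$S\le\Comm(R')$. Then
\[
[R':R'\cap S']<\infty\quad\Longrightarrow\quad R\le S.
\]
\end{theorem}

Every countable free group embeds discretely in $\PSL_2(\R)$. So
Theorem~\ref{thm:main} contains the theorems of~\cite{AL,T1,T2} in countable
rank, and it gives the same statements for closed orientable surface groups of
genus at least two. Most of the work goes into the following special case.

\begin{theorem}\label{thm:rigid}
Let $H$ and $K$ be nonabelian torsion-free Fuchsian groups. If $H'$ and $K'$
are commensurable, then $H=K$.
\end{theorem}

\begin{corollary}\label{cor:torelli}
Let $X$ and $Y$ be Riemann surfaces of arbitrary topological type, with
$\pi_1(X)$ nonabelian. If $X^{\ab}$ and $Y^{\ab}$ have a common finite
unbranched holomorphic cover, then $X$ and $Y$ are biholomorphic. Every
biholomorphism $X^{\ab}\to Y^{\ab}$ descends to a biholomorphism $X\to Y$.
\end{corollary}

\begin{corollary}\label{cor:comm}
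Let $H$ be a nonabelian torsion-free Fuchsian group. Every term $H^{(n)}$,
$n\ge1$, of its derived series satisfies $\Comm(H^{(n)})=\Norm(H)$. In
particular, this commensurator is discrete.
\end{corollary}

We do not settle the Greenberg--Shalom question in general.
Corollary~\ref{cor:comm} answers it for a class of groups that are not assumed
to lie in any lattice.

The main new ingredient describes what remains of the Auslander--Lyndon theorem
when no normality is assumed. The \emph{rank} of an abelian group $A$ is
$\dim_\Q(A\otimes\Q)$.

\begin{theorem}\label{thm:rank}
\leavevmode
\begin{enumerate}
\item[(a)] Let $H$ and $K$ be torsion-free Fuchsian groups with
$[H':H'\cap K']<\infty$. Then $H/(H\cap K)H'$ has rank at most two.
\item[(b)] Let $H$ and $K$ be subgroups of a free group of arbitrary rank with
$H'\le K'$. Then $H/(H\cap K)$ has rank at most one.
\end{enumerate}
Both bounds are attained.
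\end{theorem}

\section{Orbits in the quotient surface}

Fix a point $o\in\Hy$. Let $K$ be a torsion-free Fuchsian group and put
$Y=K\backslash\Hy$. For $c\in K$, let $[c]$ be its class in $H_1(Y;\Z)=K/K'$.
This group is free abelian, and we regard it as a subgroup of $H_1(Y;\Q)$. If
$K$ is not finitely generated, then it is free of infinite rank.

We use two standard facts throughout. Two noncommuting elements of
$\PSL_2(\R)$ have trivial common centralizer. The normalizer of a nonabelian
torsion-free Fuchsian group is discrete.

Let $H$ be another Fuchsian group. A coset $Kh$ with $h\in H$ determines a
point $y(Kh)\in Y$, the image of $ho$. We say that $H$ is \emph{proper over
$K$} if every bounded subset of $Y$ contains $y(Kh)$ for only finitely many of
these cosets. This is automatic when $\langle H,K\rangle$ is discrete. We call
$c\in H\cap K$ \emph{$H$-stable} if for every $h\in H$ there is $N\ge1$ such
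that
\begin{equation}\label{eq:stable}
hc^Nh^{-1}\in K,\qquad [hc^Nh^{-1}]=N[c].
\end{equation}
The second condition then holds for every $N$ satisfying the first.

\begin{lemma}\label{lem:proper}
Let $H$ and $K$ be torsion-free Fuchsian groups, with $H$ nonabelian and
$[H':H'\cap K']<\infty$.
\begin{enumerate}
\item[(a)] For every $r$ there is $L$ with the following property: for each
$h\in H$, at most $L$ cosets $Kh_1$ with $h_1\in H$ satisfy
$d(y(Kh),y(Kh_1))\le r$. In particular, $H$ is proper over $K$.
\item[(b)] If $K$ is finitely generated, then $[H:H\cap K]<\infty$.
\item[(c)] Every element of $H\cap K$ is $H$-stable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=[H':H'\cap K']$. The group $H'$ is nonelementary, so it contains two
hyperbolic elements with different axes. Let $d_1,d_2$ be their $m!$-th powers.
They do not commute, and all their $H$-conjugates lie in $K$. Put
$\lambda=\max_i d(o,d_io)$. For every $h\in H$, the point $ho$ is moved at most
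$\lambda$ by two noncommuting elements of $K$.

(a) By the Margulis lemma, the injectivity radius of $Y$ at $y(Kh)$ is bounded
below in terms of $\lambda$. Hence at most $L_0=L_0(\lambda,r)$ elements of $K$
move $ho$ by at most $\lambda+2r$. A coset as in the statement has a
representative $g\in KH$ with $d(ho,go)\le r$. The elements $gd_1g^{-1}$ and
$gd_2g^{-1}$ lie in $K$ and move $ho$ by at most $\lambda+2r$. Together they
determine $g$. So we may take $L=L_0^2$.

(b) The surface $Y$ is the union of a compact set and finitely many annular
ends. Far out in an end, all loops of length at most $\lambda$ at a given point
stay in that end, and so they commute. Thus the points $y(Kh)$ lie in a bounded
set, and (a) applies.

(c) The subgroup $(H\cap K)H'$ is normal in $H$ and contains $H\cap K$ with
finite index. So if $c\in H\cap K$ and $h\in H$, then $hc^Nh^{-1}\in K$ for
some $N\ge1$. The element $hc^Nh^{-1}c^{-N}$ lies in $H'\cap K$. Some power of
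it lies in $K'$, and therefore its class is zero.
\end{proof}

The next lemma plays the part of the support lemma for Schreier graphs
in~\cite{T1,T2}.

\begin{lemma}\label{lem:recurrence}
Let $H$ and $K$ be Fuchsian groups, with $K$ torsion-free and $H$ proper over
$K$. If $[H:H\cap K]=\infty$, then the classes of the $H$-stable elements span
a subspace of $H_1(Y;\Q)$ of dimension at most one.
\end{lemma}

\begin{proof}
Let $c_1,c_2$ be $H$-stable. Right multiplication by $c_i$ permutes the cosets
$Kh$, $h\in H$, and its orbits are finite. Project the geodesic segments
$[hc_i^jo,hc_i^{j+1}o]$ to $Y$, going once around the orbit of $Kh$. This gives
a loop $\gamma_i(Kh)$ at $y(Kh)$. By~\eqref{eq:stable}, its class is a positive
multiple of $[c_i]$.

Choose a compact connected subsurface $\Sigma\subset Y$ containing
$\gamma_1(K)$ and $\gamma_2(K)$. If a complementary component has two boundary
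circles, add to $\Sigma$ a band joining them inside that component. This
reduces the number of boundary circles. So we may assume that every
complementary component has exactly one.

By properness, only finitely many of the projected segments meet $\Sigma$. They
belong to finitely many finite orbits. As there are infinitely many cosets, we
can find $h$ such that $\gamma_1(Kh)$ and $\gamma_2(Kh)$ both miss $\Sigma$.
These two loops have a common point, so they lie in the same complementary
component $V$.

Thus each $[c_i]$ is rationally carried both by $\overline V$ and by
$Y\setminus V$. These two sets meet in a single circle. By the Mayer--Vietoris
sequence, $[c_1]$ and $[c_2]$ are rational multiples of the class of that
circle.
\end{proof}

\section{Grids with null-homologous cycles}

We first recall van Kampen's parity argument~\cite{vK}, in the form in which it
applies to surfaces.

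\begin{lemma}\label{lem:vK}
Let $Y$ be a surface, and let $g\colon K_{3,3}\to Y$ be a continuous map of the
complete bipartite graph that induces the zero map on first homology. Then some
two nonadjacent edges have intersecting images.
\end{lemma}

\begin{proof}
For a map $g$ in general position, let $v(g)\in\Z/2\Z$ be the total number of
crossings between nonadjacent edges. The edges nonadjacent to a given edge $e$
form a $4$-cycle $Z_e$. When $e$ is moved across a vertex not on $e$, it gains
or loses one crossing with each of two edges of $Z_e$. Hence $v(g)$ depends
only on the homotopy class of $g$. For maps into a disc it equals $1$, as one
sees from a drawing with a single crossing.

Homotope $g$ so that a spanning tree is mapped into a disc $B\subset Y$. Then
replace the remaining edges $e$, one at a time, by arcs in $B$ with the same
endpoints. The old and the new image of $e$ form a null-homologous cycle, which
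meets the image of $Z_e$ an even number of times. So $v$ does not change, and
$v(g)=1$.

If all nonadjacent edges had disjoint images, a small perturbation of $g$ would
have $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}(a)]
Suppose that $a_1,a_2,a_3\in H$ are independent in $H/(H\cap K)H'$. Then $H$ is
nonabelian. Set
\[
H_0=\langle a_1,a_2,a_3\rangle H',\qquad D=H'\cap K',\qquad m=[H':D].
\]
We have $H_0/H'\cong\Z^3$ and $H_0\cap K\le H'$.

Let $\widetilde\Gamma$ be the graph with vertices $Dh$, $h\in H_0$, and edges
$Dh\to Dha_i$. It is an $m$-sheeted cover of the standard grid $\Gamma$ on
$H_0/H'=\Z^3$. Define $f\colon\widetilde\Gamma\to Y$ by sending the edge
$Dh\to Dha_i$ to the projection of the segment $[ho,ha_io]$. The image of a
closed path represents an element of $D\le K'$. Hence $f$ induces the zero map
on first homology.

Put $r=\max_i d(o,a_io)$. Call two vertices of $\Gamma$ \emph{close} if they
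have lifts whose images under $f$ are at distance at most $r$. Since
$H_0\cap K\le H'$, a coset $Kh$ with $h\in H_0$ determines the vertex $H'h$. By
Lemma~\ref{lem:proper}(a), every vertex is therefore close to at most $mL$
vertices. If two paths in $\Gamma$ contain no pair of close vertices, one from
each path, then any lifts of them have disjoint images in $Y$.

Let $s=2m^2+1$. Choose points $u_1,u_2,u_3,v_1,\dots,v_s$ independently and
uniformly at random in $\{1,\dots,n\}^3$. Let $P_{ij}$ be the path from $u_i$
to $v_j$ that adjusts the first coordinate, then the second, and then the
third. It has at most $3n$ vertices. For a given vertex to lie on a given one
of its three legs, two independent coordinates must take prescribed values. So
a given vertex lies on $P_{ij}$ with probability at most $3/n^2$.

If $i\ne i'$ and $j\ne j'$, then $P_{ij}$ and $P_{i'j'}$ are independent. The
probability that they contain a pair of close vertices is thus at most
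\[
3n\cdot mL\cdot\frac3{n^2}=\frac{9mL}{n}.
\]
The number of such pairs of paths does not depend on $n$. For large $n$ we can
therefore choose the points so that none of these pairs contains close
vertices.

Fix a lift of $u_1$, and lift each $P_{1j}$ starting there. Call the endpoint
$\widetilde v_j$. Now lift $P_{2j}$ and $P_{3j}$ so that they end at
$\widetilde v_j$. The pair of their initial points takes at most $m^2$ values,
so it is the same for three indices $j$. The nine corresponding lifts define a
map $K_{3,3}\to\widetilde\Gamma$. Its composite with $f$ is zero on first
homology and sends nonadjacent edges to disjoint sets. This contradicts
Lemma~\ref{lem:vK}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}(b)]
The subgroup $H\cap K$ contains $H'$, so it is normal in $H$ with abelian
quotient. Suppose that $a_1,a_2\in H$ are independent in this quotient. Fix a
free basis, and let $\Gamma_K$ be the Schreier graph of $K$. Map the grid
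$\Z^2$ to $\Gamma_K$ by sending $(i,j)$ to $Ka_1^ia_2^j$, and the edges to the
paths labeled by the reduced words for $a_1$ and $a_2$. This map is injective
on vertices. Since $H'\le K'$, every closed path in the grid is sent to a path
whose $1$-chain is zero.

A path with a given label is determined by the vertex it occupies after a given
number of steps. Hence there is $L$ such that the image of each grid edge meets
the images of at most $L$ grid edges.

Choose $x_1,y_1\in\{1,\dots,n\}$ and $x_2,y_2\in\{n+1,\dots,2n\}$ independently
and uniformly at random. Divide the boundary of the rectangle
$[x_1,x_2]\times[y_1,y_2]$ into the bottom side, the right side, and the union
of the other two sides. Let $\alpha,\beta,\gamma$ be the images of these three
arcs. The square $[1,2n]^2$ contains at most $8n^2L^2$ triples of edges whose
images have a common vertex. The edges of a given triple lie on the three
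respective arcs with probability at most $n^{-3}$. For large $n$ we may
therefore assume that no vertex lies on all of $\alpha,\beta,\gamma$.

We now work with chains modulo $2$, so that $\alpha+\beta+\gamma=0$. Let $v$ be
the common endpoint of $\alpha$ and $\beta$. It does not lie on $\gamma$, while
the other endpoint of $\alpha$ does. Let $z$ be the sum of the edges that occur
in both of the chains $\alpha$ and $\beta$. At a vertex not on $\gamma$, the
chains $z$ and $\alpha$ have the same incident edges. At a vertex on $\gamma$,
no edge of $z$ is incident. Hence $\partial z=v$. This is impossible, since a
boundary has an even number of vertices.
\end{proof}

Examples attaining both bounds are given in Remark~\ref{rem:sharp}.

\section{Euler characteristic and first homology}

We need two classical results.
\begin{itemize}
\item If $A$ is a free factor of a group $G$ and $K\le G$, then $A\cap K$ is a
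free factor of $K$. This follows from the Kurosh subgroup theorem.
\item In a finitely generated nonelementary Fuchsian group, a finitely
generated subgroup that contains a nontrivial normal subgroup has finite index
(Greenberg~\cite{Gr60}).
\end{itemize}
The reduction to free factors in the next proof follows~\cite{T2}.

\begin{lemma}\label{lem:euler}
Let $E$ be a Fuchsian group, and let $K\ne E$ be a nonabelian torsion-free
subgroup containing a nontrivial normal subgroup of $E$. Then the kernel of
\[
H_1(K;\Q)\longrightarrow H_1(E;\Q)
\]
is nonzero. If $[E:K]=\infty$, it is infinite-dimensional.
\end{lemma}

\begin{proof}
Write $b_1$ for the first Betti number and $\chi$ for the rational Euler
characteristic. Suppose first that $E$ is cocompact. If $[E:K]=\infty$, then
$K$ is not finitely generated, so $b_1(K)=\infty$, while $b_1(E)<\infty$. If
$d=[E:K]$ is finite, then
\[
2-b_1(K)=d\,\chi(E)\le d\,(2-b_1(E)).
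\]
The left side is negative and $d\ge2$. Hence $b_1(K)>b_1(E)$.

If $E$ is not cocompact, it is a free product of countably many cyclic groups.
Write it as an increasing union of finitely generated free factors $E_j$, and
put $K_j=K\cap E_j$. For large $j$, the group $K_j$ is nonabelian and contains
a nontrivial normal subgroup of $E_j$. As $K_j$ is a free factor of $K$, the
kernel of $H_1(K_j;\Q)\to H_1(E_j;\Q)$ embeds in the kernel under
consideration.

The indices $d_j=[E_j:K_j]$ increase to $[E:K]$. If $d_j=\infty$ for some large
$j$, then $b_1(K_j)=\infty$ and we are done. Otherwise, let $m_1,m_2,\dots$ be
the orders of the finite cyclic factors of $E_j$. Then
\[
\chi(E_j)=1-b_1(E_j)-\sum_i\Bigl(1-\frac1{m_i}\Bigr),
\qquad b_1(K_j)=1-d_j\chi(E_j).
\]
The number $\chi(E_j)$ is negative, and hence at most $-1/6$. It follows that
\[
b_1(K_j)-b_1(E_j)\ge(d_j-1)\,|\chi(E_j)|\ge(d_j-1)/6,
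\]
which proves both assertions.
\end{proof}

\section{The commensurable case}

In this section $H$ and $K$ are nonabelian torsion-free Fuchsian groups such
that
\begin{equation}\label{eq:comm}
H\text{ and }K\text{ are commensurable},\qquad [H':H'\cap K']<\infty.
\end{equation}
Put $U=H\cap K$ and $E=\langle H,K\rangle$, and let
\[
X=H\backslash\Hy,\qquad Y=K\backslash\Hy,\qquad W=U\backslash\Hy.
\]
Every element of $K$ has a power in $U$. By Lemma~\ref{lem:proper}(c), for
every $c\in K$ and $h\in H$ there is $N\ge1$ satisfying~\eqref{eq:stable}. We
may take $N\le N_0$, where $N_0=[H:U]\,[K:U]$. The same condition holds
trivially for $h\in K$. Applying it to the letters of a word in $H\cup K$, one
at a time, we obtain:
\begin{equation}\label{eq:allstable}
\text{for all $c\in K$ and $h\in E$, condition~\eqref{eq:stable} holds for some
$N\ge1$.}
\end{equation}

We first show that $E$ is discrete. The use of harmonic forms for this purpose
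is due to Koberda and Mj~\cite{KM}. A planar surface may have no nonzero $L^2$
harmonic forms, so that case needs a different argument.

\begin{lemma}\label{lem:genus}
If $Y$ has positive genus, then $E$ is discrete.
\end{lemma}

\begin{proof}
For a Riemann surface $Z$, let $\mathcal E(Z)$ be the space of exact real $L^2$
$1$-forms. It is closed in $L^2$. If $p$ is a finite covering, then the
pullback $p^*$ and the trace $p_*$ are adjoint, and both preserve exactness and
square integrability. Hence both also preserve orthogonality to $\mathcal E$.

The Poincar\'e dual of a nonseparating simple closed curve in $Y$ is a closed
form with compact support and a nonzero period. Subtract from it its orthogonal
projection to $\mathcal E(Y)$. The result is a closed $L^2$ form $\omega\ne0$
orthogonal to $\mathcal E(Y)$. It is harmonic, and in particular smooth.

Let $p\colon W\to X$ and $q\colon W\to Y$ be the coverings. The periods of
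$q^*\omega$ define a homomorphism $U\to\R$. It vanishes on $U\cap H'$, because
every element of $H'$ has a power in $K'$. It therefore extends to $H$. In
other words, $q^*\omega$ is cohomologous to the pullback of a closed form on
$X$. Consequently,
\[
q^*\omega-\frac1{\deg p}\,p^*p_*q^*\omega\in\mathcal E(W).
\]
Both terms are orthogonal to $\mathcal E(W)$, so they are equal. Hence the lift
of $\omega$ to $\Hy$ is invariant under $H$ as well as under $K$.

The stabilizer of this lift is a closed subgroup of $\PSL_2(\R)$. It is proper,
since a nonzero covector is not fixed by all rotations about its base point.
Its Lie algebra is invariant under the nonelementary group $K$, whose adjoint
representation is irreducible. So the Lie algebra is zero, and the stabilizer
is discrete.
\end{proof}

\begin{lemma}\label{lem:planar}
If $Y$ has genus zero, then $E$ is discrete.
\end{lemma}

\begin{proof}
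For $g\in K$, let $\ell(g)$ be the translation length of $g$, which is zero if
$g$ is parabolic. Let $\sigma\ge0$ be the infimum of $\ell(g)$ over $g\ne1$.

Every simple closed curve in $Y$ separates. Its algebraic intersection number
with a proper line $\lambda\colon\R\to Y$ is thus $0$ or $\pm1$. If the curve
is essential, then both of its sides are noncompact, so the value $1$ occurs
and its homology class is indivisible. Cutting a generic closed curve into
simple loops, we get
\begin{equation}\label{eq:winding}
\ell(g)\ge\sigma\,\bigl|\lambda\cdot[g]\bigr|\qquad(g\in K).
\end{equation}
Closed curves in $Y$ have zero intersection number with each other. So by
Poincar\'e duality, every nonzero class pairs nontrivially with some proper
line.

\emph{Claim.} There is $\eta>0$ with the following property. Suppose that
$g\in K$ is not a proper power, that $\ell(g)\le N_0(\sigma+1)$, and that
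$[g]\ne0$ is divisible by an integer $n\ge2$. Then $\ell(g)\ge n\sigma+\eta$.

Such an element $g$ is not represented by a simple closed curve. It is
therefore hyperbolic, and its closed geodesic has a self-intersection. If
$\sigma=0$, the claim follows from the Margulis lemma.

Let $\sigma>0$. A self-intersection gives a point $x$ on the axis of $g$ and a
factorization $g=ab$ in $K$ such that $ax$ is an interior point of the segment
$[x,gx]$. Thus
\[
\ell(g)=d(x,ax)+d(x,bx).
\]
The element $a$ does not commute with $g$, because $g$ generates its own
centralizer in $K$ and $0<d(x,ax)<\ell(g)$.

We show that $d(x,ax)-\ell(a)$ is bounded below by a constant $\eta>0$.
Otherwise, take a sequence of triples $(x,a,g)$ along which it tends to $0$,
and conjugate each triple so that $x=o$. The displacements of $a$ and $g$ are
bounded, so a subsequence converges. In the limit $\ell(a)=d(o,ao)\ge\sigma$.
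Hence the axis of $a$ passes through $o$ and $ao$, and it coincides with the
axis of $g$. The commutators of $a$ and $g$ therefore tend to $1$. But they are
nontrivial, and each moves every point by at least $\sigma$. This is a
contradiction.

Now choose $\lambda$ with $\lambda\cdot[g]\ne0$. Then
$|\lambda\cdot[g]|\ge n$, and~\eqref{eq:winding} gives
\[
\ell(g)\ge\ell(a)+\ell(b)+\eta
\ge\sigma\bigl(|\lambda\cdot[a]|+|\lambda\cdot[b]|\bigr)+\eta
\ge n\sigma+\eta.
\]
This proves the claim.

Fix $0<\delta<\min(1,\eta/N_0)$, and set
\[
\mathcal S=\{\,k\in K:\ [k]\text{ is nonzero and indivisible},\
\ell(k)<\sigma+\delta\,\}.
\]
An essential closed curve of length less than $\sigma+\delta$ contains, after a
small perturbation, an essential simple loop that is no longer. So
$\mathcal S\ne\varnothing$.

Let $k\in\mathcal S$ and $h\in H$. Choose $N\le N_0$ as
in~\eqref{eq:stable}, and write $hk^Nh^{-1}=g^j$, where $j\ge1$ and $g\in K$ is
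not a proper power. Then $j[g]=N[k]$. As $[k]$ is indivisible, $n=N/j$ is an
integer. Hyperbolic and parabolic elements have unique roots in $\PSL_2(\R)$,
so
\[
g=hk^nh^{-1},\qquad [g]=n[k],\qquad
\ell(g)=n\,\ell(k)<n\sigma+N_0\delta<n\sigma+\eta.
\]
The claim forces $n=1$. Thus $hkh^{-1}=g\in\mathcal S$.

It follows that both $H$ and $K$ normalize $\langle\mathcal S\rangle$. This
group is a nontrivial normal subgroup of $K$, so it is a nonabelian
torsion-free Fuchsian group. Its normalizer is discrete and contains $E$.
\end{proof}

\begin{lemma}\label{lem:commensurable}
Under the hypotheses~\eqref{eq:comm}, we have $H\le K$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:genus} and~\ref{lem:planar}, the group $E$ is Fuchsian, and
so it is proper over $K$. By~\eqref{eq:allstable}, every element of $K$ is
$E$-stable. Since $b_1(K)\ge2$, Lemma~\ref{lem:recurrence} gives
$[E:K]<\infty$.

Let $M\le K$ be a normal subgroup of finite index in $E$, and let
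$\varphi\colon K\to\Q$ be a homomorphism. By~\eqref{eq:allstable}, the
restriction $\varphi|_M$ is invariant under conjugation by $E$. Since
$H^1(E;\Q)=H^1(M;\Q)^{E/M}$, it extends to $E$. The extension agrees with
$\varphi$ on $K$, because $[K:M]<\infty$. Thus every homomorphism $K\to\Q$
extends to $E$, which means that $H_1(K;\Q)\to H_1(E;\Q)$ is injective. By
Lemma~\ref{lem:euler}, $K=E$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Suppose that $[H:H\cap K]=\infty$. By Lemma~\ref{lem:proper}(b), the group $K$
is not finitely generated, so $H_1(K;\Q)$ is infinite-dimensional. By
Lemma~\ref{lem:proper}(a),(c) and Lemma~\ref{lem:recurrence}, the image of
$H\cap K$ spans a subspace of $H_1(K;\Q)$ of dimension at most one. On the
other hand, Theorem~\ref{thm:rank}(a), with $H$ and $K$ interchanged, says that
this subspace has codimension at most two. This is a contradiction.

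Hence $[H:H\cap K]<\infty$, and by symmetry $[K:H\cap K]<\infty$.
Lemma~\ref{lem:commensurable} now gives $H\le K$ and $K\le H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:torelli}]
Uniformize the common cover as $D\backslash\Hy$. Then $X=H\backslash\Hy$ and
$Y=K\backslash\Hy$, where $H$ and $K$ are torsion-free Fuchsian groups and $D$
has finite index in both $H'$ and $K'$. As $H'$ is infinite, so is $K'$, and
$K$ is nonabelian. Theorem~\ref{thm:rigid} gives $H=K$. The identity map of
$\Hy$ therefore induces a biholomorphism $X\to Y$. When $D=H'=K'$, it is
covered by the given biholomorphism $X^{\ab}\to Y^{\ab}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:comm}]
If $g\in\Comm(H')$, then $H$ and $gHg^{-1}$ have commensurable derived
subgroups, so $gHg^{-1}=H$. Thus
\[
\Comm(H')\le\Norm(H)\le\Norm(H')\le\Comm(H'),
\]
and these groups coincide. Apply this to $H,H',H'',\dots$ in turn.
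\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:comm}, the group $S$ normalizes $R$. So $E=RS$ is a
Fuchsian group. Put $C=R\cap S$ and $m=[R':R'\cap S']$. The $m!$-th powers of
the elements of $R'$ generate a nontrivial normal subgroup of $E$ that lies in
$S$. In particular, $S$ is nonabelian. Suppose that $S\ne E$, and let $J$ be
the kernel of $H_1(S;\Q)\to H_1(E;\Q)$.

Assume first that $[E:S]=[R:C]$ is infinite. The composite
$S\to E\to E/R\cong S/C$ is the quotient map, so $J$ lies in the span of the
classes of elements of $C$. By Lemmas~\ref{lem:proper}
and~\ref{lem:recurrence}, this span has dimension at most one. This contradicts
Lemma~\ref{lem:euler}.

Now assume that $[R:C]$ is finite, and let $\varphi\colon S\to\Q$ be a
homomorphism. It vanishes on $C\cap R'$, since every element of $R'$ has a
power in $S'$. Hence $\varphi|_C$ extends to a homomorphism
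$\psi\colon R\to\Q$. The extension is unique, and so it is invariant under
conjugation by $S$. The formula $rs\mapsto\psi(r)+\varphi(s)$ then defines a
homomorphism $E\to\Q$ extending $\varphi$. Thus $J=0$, which again contradicts
Lemma~\ref{lem:euler}.

We conclude that $S=E$, that is, $R\le S$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $G=\langle a,b,c,d\mid[a,b][c,d]\rangle$ be a closed surface group. Let $K$
be the normal closure of $c$ and $d$, so that $G/K\cong\Z^2$, and let
$H=\langle a,b\rangle$. Then $[a,b]\in K'$ and $K'\triangleleft G$. Hence
$H'\le K'$, while $H/(H\cap K)\cong\Z^2$.

In the free group $\langle a,b\rangle$, let $K$ be the normal closure of $b$,
and let $H=\langle a\rangle K'$. Then $H'\le K'$ and $H/(H\cap K)\cong\Z$.

So both bounds in Theorem~\ref{thm:rank} are attained. These examples also show
that the condition $S\le\Comm(R')$ cannot be dropped from
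Theorem~\ref{thm:main}.
\end{remark}

\begin{remark}
Torsion cannot be allowed in Corollary~\ref{cor:comm}. The derived subgroup of
$\PSL_2(\Z)$ has finite index, and its commensurator is dense.

Corollary~\ref{cor:torelli} fails for homology with coefficients in $\Z/3\Z$.
Remove the nine points with $xyz=0$ from the cubic $x^3+y^3+z^3=0$. The map
$(x:y:z)\mapsto(x^3:y^3:z^3)$ exhibits the result as the mod~$3$ homology cover
of a sphere with three punctures. The nine points are the flexes of the cubic,
and hence its $3$-torsion points when a flex is taken as origin. So
multiplication by $3$ exhibits the same surface as the mod~$3$ homology cover
of a torus with one puncture.
\end{remark}

\end{document}
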